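\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Alexandrov-Fenchel inequalities]{Alexandrov-Fenchel inequalities in anti-de Sitter-Schwarzschild manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Alexandrov-Fenchel inequalities of order $k\geq 2$ in anti-de Sitter-Schwarzschild manifold. We prove the sharp lower bound for the weighted total $k$-th mean curvature in terms of the area, for star-shaped $k$-convex hypersurfaces of area radius at least $\sqrt k$. This covers all such hypersurfaces when the black hole is large. When the black hole is small, we show that the inequality is false for every $k\geq 2$, even for horospherically convex hypersurfaces.
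\end{abstract}

\maketitle

\section{Introduction}

The Alexandrov-Fenchel inequalities say that, among convex hypersurfaces of given area in Euclidean space, the round sphere has the least total $k$-th mean curvature. Guan-Li \cite{GL} extended them to star-shaped $k$-convex hypersurfaces, using the inverse curvature flows of Gerhardt \cite{G} and Urbas \cite{U}.

In hyperbolic space, the curvature integrals related to the mass carry the weight $\cosh r$. Their sharp lower bound in terms of the area is due to de Lima-Gir\~ao \cite{dLG} for $k=1$. For horospherically convex hypersurfaces, it was proved by Ge-Wang-Wu \cite{GWW} for odd $k$ and by Hu-Li-Wei \cite{HLW} for all $k$. Recently, Xu \cite{X} and Bi-Hu \cite{BH} compared weighted curvature integrals of any two orders for static convex domains. All these results concern ambient spaces of constant curvature.

Let us turn to the anti-de Sitter-Schwarzschild manifold of dimension $n+1\geq 3$ and mass parameter $m>0$. This is $N=[s_0,\infty)\times\mathbb{S}^n$ with the metric
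\begin{align}\label{metric}
\bar g=\frac{ds^2}{f(s)^2}+s^2g_{\mathbb{S}^n},\qquad f(s)=\sqrt{1+s^2-ms^{1-n}},
\end{align}
where $f(s_0)=0$. The function $f$ is the static potential, the level sets of $s$ are called slices, and $\{s=s_0\}$ is the horizon. A hypersurface $\Sigma$ is \emph{star-shaped} if it is the graph of a smooth function $\mathbb{S}^n\to(s_0,\infty)$. Let $\sigma_j$ be the $j$-th elementary symmetric function of its principal curvatures, and $E_j=\sigma_j/\binom nj$. We call $\Sigma$ \emph{$k$-convex} if its principal curvatures lie in the closure of the cone $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. With $\omega=|\mathbb{S}^n|$, the \emph{area radius} $S$ of $\Sigma$ is defined by $|\Sigma|=\omega S^n$.

Brendle-Hung-Wang \cite{BHW} proved a sharp Minkowski inequality in $N$ by inverse mean curvature flow. Building on their work, Ge-Wang-Wu-Xia \cite{GWWX} showed that, for every $m$, a star-shaped hypersurface with positive mean curvature satisfies
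\begin{align}\label{k=1}
\int_\Sigma fE_1\geq\omega S^{n-1}f(S)^2 .
\end{align}
In other words, the slice of the same area has the least weighted total mean curvature. Further inequalities for the mean curvature were found by Scheuer-Xia \cite{SX}.

One would like to know whether the same is true of $E_k$ for $k\geq2$. Motivated by the applications in space forms, Lu \cite{L} and Chen-Mao \cite{CM} established the long time existence and the asymptotics of the flow with speed $E_{k-1}/E_k$ in $N$. To our knowledge, however, the analogue of (\ref{k=1}) has not been decided for any $k\geq2$. The difficulty is that the second fundamental form is no longer a Codazzi tensor.

It turns out that the answer depends on the size of the black hole. Our first result is positive.

\begin{theo}\label{thm1}
Let $2\leq k\leq n$ and $m>0$. Let $\Sigma$ be a star-shaped, $k$-convex hypersurface in $N$ with area radius $S\geq\sqrt k$. Then
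\begin{align}\label{AF}
\int_\Sigma fE_k\geq\omega S^{n-k}f(S)^{k+1},
\end{align}
and equality holds if and only if $\Sigma$ is a slice. In particular, if $s_0\geq\sqrt k$, this holds for every star-shaped, $k$-convex hypersurface.
\end{theo}

Our second result shows that a restriction on the size is necessary. It cannot be traded for convexity, for another power of $f$, or for a comparison with another curvature integral. By the Schwarzschild manifold we mean (\ref{metric}) with $f^2=1-ms^{1-n}$.

\begin{theo}\label{thm2}
Let $0\leq l<k\leq n$ with $k\geq2$, and let $a_k,a_l\in\mathbb{R}$. For every sufficiently small $m>0$, there are a star-shaped hypersurface $\Sigma\subset N$, all of whose principal curvatures are greater than $1$, and a slice $\Sigma'$, such that
\begin{align}\label{failure}
\int_\Sigma f^{a_l}E_l=\int_{\Sigma'}f^{a_l}E_l,\qquad \int_\Sigma f^{a_k}E_k<\int_{\Sigma'}f^{a_k}E_k .
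\end{align}
In the Schwarzschild manifold, (\ref{failure}) occurs for every $m>0$, with $\Sigma$ star-shaped and strictly convex.
\end{theo}

Taking $l=a_l=0$ and $a_k=1$, we see that (\ref{AF}) fails for small $m$. So the validity of (\ref{k=1}) for all masses is special to $k=1$, and no monotone quantity along a flow can extend it to $k\geq2$ for all masses.

The restriction on $S$ disappears if we change the topology of the horizon or the weight. A Kottler manifold is obtained from (\ref{metric}) by replacing $\mathbb{S}^n$ with a closed connected manifold $B^n$ of constant curvature $K\in\{1,0,-1\}$, and taking $f^2=K+s^2-ms^{1-n}$. In this case $\omega=|B|$.

\begin{theo}\label{thm3}
Let $2\leq k\leq n$ and $m>0$, and let $\Sigma$ be a star-shaped, $k$-convex hypersurface of any area.
\begin{enumerate}
\item In a Kottler manifold with $K\leq0$, inequality (\ref{AF}) holds.
\item In every Kottler manifold, and in the Schwarzschild manifold,
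\begin{align*}
\int_\Sigma s^kfE_k\geq|\Sigma|\,f(S)^{k+1}.
\end{align*}
\end{enumerate}
In both cases, equality holds if and only if $\Sigma$ is a slice.
\end{theo}

We do not determine the optimal threshold for $S$ in Theorem \ref{thm1}. We also leave open the comparison of $\int_\Sigma fE_k$ with $\int_\Sigma fE_l$ for large black holes.

No flow is used in the proofs. Theorems \ref{thm1} and \ref{thm3} follow from a general principle, Theorem \ref{linear}: a linear inequality $\int_\Sigma fE_k\geq\alpha|\Sigma|-\beta\omega$ with $\alpha>0$, $\beta\geq0$ holds for all star-shaped, $k$-convex hypersurfaces as soon as it holds for all slices. We start from an observation of Brendle-Eichmair \cite{BE}, that the divergence of the Newton tensors has a sign on such hypersurfaces. The resulting weighted Minkowski formulas are due to Kwong-Lee-Pyo \cite{KLP}, and Kwong \cite{K} used them to bound curvature integrals with other weights by weighted volumes. In our problem the weights need not be monotone, so each step of the iteration has an error term. We absorb these errors by keeping track of the angle between the normal and the radial direction, and in the last step we use a weight which depends on this angle. Weights depending on angles also appear, for a different problem, in Chen-Ghomi-Wang \cite{CGW}. For Theorem \ref{thm2}, we place a very small black hole just inside a round sphere, and then perturb the sphere.

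Section 2 collects the formulas we need in warped product manifolds. Section 3 contains two estimates involving the mean curvature. We prove the linear inequalities in section 4, and deduce Theorems \ref{thm1} and \ref{thm3} in section 5. The counterexamples are constructed in section 6.

\section{Preliminaries}

Throughout sections 2 to 4, $(B^n,g_B)$ is a closed connected manifold of constant curvature $K$ and volume $\omega$, with $n\geq2$. The ambient space is $(s_0,\infty)\times B$, $s_0\geq 0$, with the metric
\begin{align*}
\bar g=\frac{ds^2}{f(s)^2}+s^2g_B=dr^2+s^2g_B .
\end{align*}
A prime on a function of $s$ denotes $d/ds$. We assume that $f$ is smooth and
\begin{align}\label{cond}
f>0,\qquad f'\geq0,\qquad q:=\frac{K-f^2+sff'}{s^2}\geq0 .
\end{align}
The Kottler and Schwarzschild manifolds with $m>0$ satisfy (\ref{cond}), with $q=\frac{n+1}{2}ms^{-n-1}$.

Let $\Sigma$ be a star-shaped hypersurface, with induced metric $g$, outward unit normal $\nu$, second fundamental form $h$ and mean curvature $H=\sigma_1$. Write
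\begin{align*}
c=\langle\partial_r,\nu\rangle\in(0,1],\qquad w=\nabla r,
\end{align*}
so that $|w|^2=1-c^2$ and $\nabla s=fw$. The projection $\Sigma\to B$ has Jacobian $cs^{-n}$, thus
\begin{align}\label{solid}
\int_\Sigma cs^{-n}=\omega .
\end{align}
In particular $S>s_0$. From $\bar\nabla(s\partial_r)=f\bar g$ we get
\begin{align}\label{hess}
\nabla(sw)=fg-sc\,h,\qquad \dv w=\frac fs(n-1+c^2)-cH,\qquad \nabla c=hw-\frac fs\,cw .
\end{align}
Planes tangent to a slice have sectional curvature $(K-f^2)/s^2$, and planes containing $\partial_r$ have sectional curvature $-ff'/s$. The difference of these numbers is $q$, and the Codazzi equation reads
\begin{align}\label{Codazzi}
\nabla_ih_{jp}-\nabla_jh_{ip}=qc\,(w_ig_{jp}-w_jg_{ip}).
\end{align}

Let $T_j=\partial\sigma_{j+1}/\partial h$ be the Newton tensors. Recall that $\tr T_{j-1}=(n-j+1)\sigma_{j-1}$, that $\tr(T_{j-1}h)=j\sigma_j$, and that $T_0,\dots,T_{j-1}$ are positive definite on $\Gamma_j$. We normalize
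\begin{align*}
P_{j-1}=\frac{T_{j-1}}{j\binom nj},\qquad\text{so that}\qquad \tr P_{j-1}=E_{j-1},\quad \tr(P_{j-1}h)=E_j .
\end{align*}
The next two lemmas are not new, see \cite{BE,KLP} for the second one. We include the short proofs since the constants matter.

\begin{lemm}\label{Newton}
Let $2\leq j\leq n$. On the closure of $\Gamma_j$, we have $0\leq P_{j-1}\leq\frac jnE_{j-1}\,g$.
\end{lemm}

\begin{proof}
By continuity, we may work in $\Gamma_j$. Let $\hat\sigma_i$ be the elementary symmetric functions of $\kappa_2,\dots,\kappa_n$, so that $\sigma_i=\hat\sigma_i+\kappa_1\hat\sigma_{i-1}$. Newton's inequality in $n-1$ variables gives $\hat\sigma_j\hat\sigma_{j-2}\leq\frac{(j-1)(n-j)}{j(n-j+1)}\hat\sigma_{j-1}^2$. Since $\sigma_j\hat\sigma_{j-2}>0$,
\begin{align*}
\sigma_{j-1}\hat\sigma_{j-1}\geq\sigma_{j-1}\hat\sigma_{j-1}-\sigma_j\hat\sigma_{j-2}=\hat\sigma_{j-1}^2-\hat\sigma_j\hat\sigma_{j-2}\geq\frac{n}{j(n-j+1)}\hat\sigma_{j-1}^2 .
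\end{align*}
Now $\hat\sigma_{j-1}>0$ is the eigenvalue of $T_{j-1}$ in the direction of $\kappa_1$, and $j\binom nj=(n-j+1)\binom n{j-1}$. The lemma follows.
\end{proof}

\begin{lemm}\label{Minkowski}
Let $2\leq j\leq n$, let $\Sigma$ be star-shaped and $j$-convex, and let $\Psi(s)\geq0$ be smooth. Then
\begin{align*}
\int_\Sigma s\Psi cE_j\geq\int_\Sigma f\big(\Psi E_{j-1}+s\Psi'P_{j-1}(w,w)\big).
\end{align*}
\end{lemm}

\begin{proof}
We differentiate
\begin{align*}
(T_{j-1})^a_b=\frac1{(j-1)!}\,\delta^{a\,a_1\cdots a_{j-1}}_{b\,b_1\cdots b_{j-1}}h^{b_1}_{a_1}\cdots h^{b_{j-1}}_{a_{j-1}} .
\end{align*}
By antisymmetry and (\ref{Codazzi}), we may replace $\nabla_ah^{b_1}_{a_1}$ by $qc\,w_a\delta^{b_1}_{a_1}$ in the divergence. This gives $\dv T_{j-1}=(n-j+1)qc\,T_{j-2}w$. Hence $\langle\dv P_{j-1},w\rangle\geq0$, and by (\ref{hess}),
\begin{align*}
\dv(s\Psi P_{j-1}w)\geq\Psi(fE_{j-1}-scE_j)+sf\Psi'P_{j-1}(w,w).
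\end{align*}
It remains to integrate over $\Sigma$.
\end{proof}

\section{Two estimates involving the mean curvature}

The first estimate says that the part of $\Sigma$ inside a slice has no more area than its radial projection to that slice. It is a form of the familiar fact that star-shaped mean convex hypersurfaces are outward minimizing.

\begin{lemm}\label{area}
Let $\Sigma$ be star-shaped with $H\geq0$. For every $t\geq0$,
\begin{align*}
\int_{\Sigma\cap\{s\leq t\}}\big(1-t^ncs^{-n}\big)\leq0 .
\end{align*}
\end{lemm}

\begin{proof}
We may assume $t>s_0$. Define
\begin{align*}
b(s)=-s^{1-n}\int_s^t\frac{n\rho^{n-1}}{f(\rho)}\,d\rho\quad\text{for }s\leq t,\qquad b(s)=0\quad\text{for }s\geq t .
\end{align*}
For $s<t$, we have $b\leq0$ and $fb'+(n-1)fb/s=n$. Since $f$ is nondecreasing, we also have $fb/s\geq1-t^ns^{-n}$. By (\ref{hess}), on $\Sigma\cap\{s<t\}$,
\begin{align*}
\dv(bw)=n(1-c^2)+n\frac fs\,bc^2-bcH\geq n\big(1-t^nc^2s^{-n}\big)\geq n\big(1-t^ncs^{-n}\big).
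\end{align*}
The vector field $bw$ is Lipschitz on $\Sigma$ and vanishes on $\{s\geq t\}$, so its divergence has integral zero over $\Sigma\cap\{s<t\}$. Finally, $w=0$ and $c=1$ almost everywhere on $\Sigma\cap\{s=t\}$, so this set does not contribute.
\end{proof}

For the second estimate, we use the function
\begin{align*}
\Theta(c)=\frac{\arccos c}{\sqrt{1-c^2}},\qquad 0\leq c\leq1,
\end{align*}
which is smooth up to $c=1$ and satisfies
\begin{align}\label{ode}
c\,\Theta-(1-c^2)\Theta_c=1 .
\end{align}
By (\ref{ode}), the coefficients of $\Theta=\sum_{i\geq0}\theta_i(1-c)^i$ are given by $\theta_0=1$ and $\theta_i=\frac{i}{2i+1}\theta_{i-1}$. Thus $\theta_i\geq3^{-i}$, and
\begin{align}\label{Cusa}
\Theta_c\leq-\frac13,\qquad\Theta\geq\frac3{2+c}.
\end{align}
The latter is the classical Cusa-Huygens inequality.

\begin{lemm}\label{angle}
Let $\Sigma$ be star-shaped and $2$-convex, and let $a(s)\geq0$ be smooth. Then
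\begin{align*}
\int_\Sigma a\Big(H-\frac13T_1(w,w)\Big)\geq\int_\Sigma\frac fs\Big(a\big((n-1)\Theta+c\big)+sa'(1-c^2)\Theta\Big).
\end{align*}
\end{lemm}

\begin{proof}
By (\ref{hess}),
\begin{align*}
\dv(a\Theta w)={}&a\Theta\Big(\frac fs(n-1+c^2)-cH\Big)+fa'(1-c^2)\Theta\\
&+a\Theta_c\Big(h(w,w)-\frac fs\,c(1-c^2)\Big).
\end{align*}
We substitute $h(w,w)=(1-c^2)H-T_1(w,w)$ and use (\ref{ode}) twice, to get
\begin{align*}
\dv(a\Theta w)=-a\big(H+\Theta_cT_1(w,w)\big)+\frac fs\Big(a\big((n-1)\Theta+c\big)+sa'(1-c^2)\Theta\Big).
\end{align*}
Now integrate, and use $T_1\geq0$ and (\ref{Cusa}).
\end{proof}

The right hand side will be estimated by the following elementary inequality.

\begin{lemm}\label{pointwise}
Let $2\leq k\leq n$, $0\leq c\leq1$ and $z\geq0$. Then
\begin{align*}
(n-1)\Theta+c+\frac{1+kz}{k+1}(1-c^2)\Theta\geq n+z(1-c).
\end{align*}
\end{lemm}

\begin{proof}
By (\ref{Cusa}), $\frac k{k+1}(1+c)\Theta\geq\frac23\cdot\frac32=1$. So it suffices to treat $z=0$. In this case, by (\ref{Cusa}) and $k\leq n$, the difference of the two sides is at least
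\begin{align*}
\frac{1-c}{2+c}\Big(n-1+\frac{3(1+c)}{n+1}-(2+c)\Big).
\end{align*}
The last factor is nonincreasing in $c$, and equals $\frac{(n-1)(n-2)}{n+1}\geq0$ at $c=1$.
\end{proof}

\section{Linear inequalities}

On a slice, $\int s^\tau fE_k=\omega s^{n-k+\tau}f^{k+1}$. The hypothesis of the next theorem therefore says exactly that its conclusion holds for slices.

\begin{theo}\label{linear}
Assume (\ref{cond}). Let $2\leq k\leq n$, $\tau\geq0$, $\alpha>0$ and $\beta\geq0$, and suppose that
\begin{align}\label{support}
\alpha s^n-\beta\leq s^{n-k+\tau}f(s)^{k+1}\qquad\text{for all }s>s_0 .
\end{align}
Then every star-shaped, $k$-convex hypersurface satisfies
\begin{align}\label{linear ineq}
\int_\Sigma s^\tau fE_k\geq\alpha|\Sigma|-\beta\omega .
\end{align}
If (\ref{support}) is strict except at one value of $s$, then equality in (\ref{linear ineq}) holds only for the corresponding slice.
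\end{theo}

\begin{proof}
\emph{Step 1. The weights.} Fix $\delta>0$. With $\zeta=\alpha A-\beta$, define
\begin{align*}
\chi(A)=\zeta e^{-\delta/\zeta}\quad\text{if }\zeta>0,\qquad\chi(A)=0\quad\text{if }\zeta\leq0 .
\end{align*}
All positive powers of $\chi$ are smooth. Moreover $0\leq\chi\leq\zeta_+$, $0\leq\chi_A\leq\alpha$, and $A\chi_A\geq\chi$ since $\beta\geq0$. From now on $\chi$ and $\chi_A$ are evaluated at $A=s^n$. Define smooth functions $\ell\geq0$ and $\Psi_0,\dots,\Psi_k$ of $s$ by
\begin{align*}
s^{n+1+\tau}\ell^{k+1}=\chi,\qquad\Psi_j=s^\tau\ell^{k+1-j}.
\end{align*}
By (\ref{support}), $s\ell\leq f$. Hence
\begin{align}\label{step}
f\Psi_j\geq s\Psi_{j-1}\quad(1\leq j\leq k),\qquad s\Psi_0=\chi s^{-n}.
\end{align}
Where $\chi>0$, set $z=n(s^n\chi_A/\chi-1)\geq0$. Then $s\ell'/\ell=(z-1-\tau)/(k+1)$, and so
\begin{align}\label{log}
s\Psi_j'\geq\frac{k+1-j}{k+1}(z-1)\Psi_j\geq-\frac{k+1-j}{k+1}\Psi_j .
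\end{align}
Where $\chi=0$, the $\Psi_j$ and their derivatives vanish, and we set $z=0$.

\emph{Step 2. Lowering the order.} Let $3\leq j\leq k$. Note that
\begin{align*}
\frac jn\cdot\frac{k+1-j}{k+1}\leq\frac{k+1}{4n}\leq\frac12 .
\end{align*}
By Lemma \ref{Minkowski}, (\ref{log}) and Lemma \ref{Newton},
\begin{align*}
\int_\Sigma s\Psi_jcE_j\geq\int_\Sigma f\Psi_jE_{j-1}\Big(1-\frac{1-c^2}{2}\Big)\geq\int_\Sigma s\Psi_{j-1}cE_{j-1},
\end{align*}
where the last inequality uses $\frac12(1+c^2)\geq c$ and (\ref{step}).

For $j=2$ we keep the error term. We have $P_1=\frac{T_1}{n(n-1)}$ and $\frac{k-1}{(k+1)(n-1)}\leq\frac13$. Also $T_1\leq2Hg$ by Lemma \ref{Newton}, so $H-\frac13T_1(w,w)\geq0$. Thus Lemma \ref{Minkowski}, (\ref{log}) and (\ref{step}) give
\begin{align*}
\int_\Sigma s\Psi_2cE_2\geq\frac1n\int_\Sigma f\Psi_2\Big(H-\frac13T_1(w,w)\Big)\geq\frac1n\int_\Sigma s\Psi_1\Big(H-\frac13T_1(w,w)\Big).
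\end{align*}

\emph{Step 3. The last integration by parts.} Take $a=s\Psi_1$. By (\ref{log}), $sa'\geq\frac{1+kz}{k+1}\,a$. By Lemma \ref{angle}, Lemma \ref{pointwise} and (\ref{step}),
\begin{align*}
\frac1n\int_\Sigma a\Big(H-\frac13T_1(w,w)\Big)&\geq\int_\Sigma f\Psi_1\Big(1+\frac zn(1-c)\Big)\\
&\geq\int_\Sigma\chi s^{-n}\Big(1+\frac zn(1-c)\Big)=\int_\Sigma\big(\chi_A(1-c)+\chi cs^{-n}\big).
\end{align*}
Since $E_k\geq0$ and $c\leq1$, Steps 2 and 3 together yield
\begin{align}\label{chi}
\int_\Sigma s^{\tau+1}\ell E_k\geq\int_\Sigma s\Psi_kcE_k\geq\int_\Sigma\big(\chi_A(1-c)+\chi cs^{-n}\big).
\end{align}

\emph{Step 4. Conclusion.} Let $\delta\to0$. Then $s\ell$ increases to
\begin{align*}
\tilde f=\big(s^{k-n-\tau}(\alpha s^n-\beta)_+\big)^{\frac1{k+1}}\leq f .
\end{align*}
Define $t\geq0$ by $\alpha t^n=\beta$. By dominated convergence in (\ref{chi}), followed by Lemma \ref{area} and (\ref{solid}),
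\begin{align}\label{tilde}
\int_\Sigma s^\tau\tilde fE_k\geq\int_{\Sigma\cap\{s>t\}}\big(\alpha-\beta cs^{-n}\big)\geq\int_\Sigma\big(\alpha-\beta cs^{-n}\big)=\alpha|\Sigma|-\beta\omega .
\end{align}
This proves (\ref{linear ineq}).

Suppose that equality holds in (\ref{linear ineq}), and that (\ref{support}) is strict for $s\neq s_1$. Then $\tilde f<f$ for $s\neq s_1$, so (\ref{tilde}) forces $E_k=0$ on $\Sigma\cap\{s\neq s_1\}$. At a maximum point of $s|_\Sigma$, we have $h\geq\frac fsg$ by (\ref{hess}). Hence $E_k>0$, and therefore $s=s_1$, in a neighborhood of that point. The set of maximum points is thus open and closed, and $\Sigma=\{s=s_1\}$.
\end{proof}

\section{The sharp inequalities}

It remains to find supporting lines for the values on slices, regarded as a function of the area. For $\tau=0$, this function need not be convex.

\begin{lemm}\label{tangent}
Let $f^2=K+s^2-ms^{1-n}$ with $m>0$, and let $\xi(s)=s^{n-k}f^{k+1}$ with $2\leq k\leq n$. Suppose $S>s_0$ and $S^2\geq Kk$. Then there are $\alpha>0$ and $\beta\geq0$ such that $\alpha s^n-\beta\leq\xi(s)$ for all $s>s_0$, with equality exactly at $s=S$.
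\end{lemm}

\begin{proof}
Write $\rho=s/S$, $x=mS^{1-n}$ and $f_S=f(S)$. Set
\begin{align*}
z=\frac{S\xi'(S)}{\xi(S)}-n=(k+1)\frac{Sf'(S)}{f_S}-k .
\end{align*}
Since $Sf_Sf'(S)=S^2+\frac{n-1}2x$, we have
\begin{align}\label{z}
zf_S^2=S^2-Kk+\Big(\frac{n(k+1)}2+\frac{k-1}2\Big)x\geq\frac{n(k+1)}2\,x>0 .
\end{align}
Define $\alpha,\beta>0$ by
\begin{align*}
\alpha s^n-\beta=\xi(S)\rho^nY,\qquad Y=1+\frac zn(1-\rho^{-n}).
\end{align*}
This function equals $\xi$ at $\rho=1$. We have to show that $f^2>f_S^2(\rho^kY)^{\frac2{k+1}}$ whenever $Y>0$ and $\rho\neq1$. By the arithmetic-geometric mean inequality,
\begin{align*}
(\rho^kY)^{\frac2{k+1}}=(\rho Y)^{\frac2{k+1}}(\rho^2)^{\frac{k-1}{k+1}}\leq\frac2{k+1}\rho Y+\frac{k-1}{k+1}\rho^2 .
\end{align*}
So it suffices to show that
\begin{align*}
D(\rho)=K+S^2\rho^2-x\rho^{1-n}-f_S^2\Big(\frac2{k+1}\rho Y+\frac{k-1}{k+1}\rho^2\Big)
\end{align*}
is positive for $\rho\neq1$. Up to an affine function of $\rho$, $D$ equals
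\begin{align*}
\Big(S^2-\frac{k-1}{k+1}f_S^2\Big)\rho^2+\Big(\frac{2zf_S^2}{n(k+1)}-x\Big)\rho^{1-n}.
\end{align*}
The first coefficient is positive, because $f_S^2\leq K+S^2\leq\frac{k+1}kS^2$. The second is nonnegative by (\ref{z}). Hence $D$ is strictly convex. Finally, $D(1)=0$ and
\begin{align*}
\frac{dD}{d\rho}(1)=2Sf_Sf'(S)-\frac{2(z+k)}{k+1}f_S^2=0,
\end{align*}
which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} and Theorem \ref{thm3}]
Let $S$ be the area radius of $\Sigma$. In Theorem \ref{thm1} and in part (1) of Theorem \ref{thm3}, we have $S^2\geq Kk$. We apply Theorem \ref{linear} with $\tau=0$ and with $\alpha,\beta$ from Lemma \ref{tangent}. This gives
\begin{align*}
\int_\Sigma fE_k\geq\omega(\alpha S^n-\beta)=\omega\,\xi(S),
\end{align*}
with equality only for the slice.

For part (2), put $v=s^{-n}$. Then $f^2$ is $K+v^{-2/n}-mv^{(n-1)/n}$ in a Kottler manifold, and $1-mv^{(n-1)/n}$ in the Schwarzschild manifold. In both cases it is a positive, decreasing, strictly convex function of $v$ on $(0,s_0^{-n})$. The same is then true of $f^{k+1}$. Its tangent line at $v=S^{-n}$ has the form $\alpha-\beta v$ with $\alpha,\beta>0$. So (\ref{support}) holds with $\tau=k$, with equality exactly at $s=S$, and Theorem \ref{linear} applies again.

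Conversely, slices give equality in all these inequalities.
\end{proof}

\begin{rema}
For particular $n$ and $k$, Theorem \ref{linear} gives more. In the three-dimensional anti-de Sitter-Schwarzschild manifold, (\ref{AF}) with $k=2$ holds for all star-shaped, $2$-convex surfaces as soon as $m\geq1$. This includes all horizons with $s_0\geq1$. Indeed, the second derivative of $\xi=f^3$ with respect to $s^2$ has the sign of
\begin{align*}
7m^2-2m(s^3+3s)+4s^6 .
\end{align*}
This is positive for $s^2\geq\frac34$ since its discriminant in $m$ is negative, and for $s^2\leq\frac34$ since $2(s^3+3s)<7\leq7m$. So $\xi$ is strictly convex in $s^2$ and vanishes at the horizon, and all its tangent lines satisfy (\ref{support}) with $\alpha,\beta>0$.
\end{rema}

\section{Counterexamples for small mass}

In this section we prove Theorem \ref{thm2}. We first work in the Schwarzschild manifold, in isotropic coordinates centered at a point $p\in\mathbb{R}^{n+1}$ with $|p|<1$. Let
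\begin{align*}
G(x)=|x-p|^{1-n},\qquad U=1+\epsilon G,\qquad g_\epsilon=U^{\frac4{n-1}}g_{\mathbb{R}^{n+1}},\qquad f=\frac{1-\epsilon G}{1+\epsilon G}.
\end{align*}
For $\epsilon>0$, the region $\{\epsilon G\leq1\}$ with the metric $g_\epsilon$ is the Schwarzschild manifold with $m=4\epsilon$ and $s=|x-p|U^{2/(n-1)}$. Its slices are the Euclidean spheres centered at $p$.

Let $\mathbb{S}^n$ be the unit sphere centered at the origin. In this section, $\nabla$ and $\Delta$ act on $\mathbb{S}^n$, $\mathbf M$ is the mean value over $\mathbb{S}^n$, and $G_\rho$, $G_{\rho\rho}$ are derivatives with respect to $\rho=|x|$. By Newton's theorem,
\begin{align}\label{mean}
\mathbf M[G]=1,\qquad\mathbf M[G_\rho]=1-n,
\end{align}
whatever $p$ is. We perturb $\mathbb{S}^n$ by the function
\begin{align*}
\psi=G_\rho|_{\mathbb{S}^n}+n-1,
\end{align*}
which has mean value zero, and we set $\Sigma_t=\{(1+t\psi(x))x:x\in\mathbb{S}^n\}$. Let
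\begin{align*}
d=1-|p|,\qquad\Lambda^2=\mathbf M\big[|\nabla\psi|^2\big],\qquad Q^2=\mathbf M\big[G^2+G_\rho^2+|\nabla G|^2\big]\geq1 .
\end{align*}
Below, $C$ and the constants in $O(\cdot)$ depend only on $n,k,l,a_k,a_l$, and not on $p$.

\begin{lemm}\label{scale}
For small $d$, we have $Q\leq Cd\Lambda$.
\end{lemm}

\begin{proof}
Put $y=|x-p|$, so that $d\leq y\leq2$ on $\mathbb{S}^n$. Then $Q^2\leq C\,\mathbf M[y^{-2n}]\leq Cd^{-n}$. On $\mathbb{S}^n$,
\begin{align*}
\langle x-p,x\rangle=\frac{y^2+1-|p|^2}2,\qquad G_\rho=-\frac{n-1}2\big(y^{1-n}+(1-|p|^2)y^{-n-1}\big).
\end{align*}
Both terms in the last bracket are decreasing in $y$, so $|\nabla\psi|\geq C^{-1}d\,y^{-n-2}|\nabla y|$. The set $\{2d\leq y\leq3d\}$ has measure at least $C^{-1}d^n$. On this set $\langle x-p,x\rangle/y\leq\frac12+\frac32d$, and hence $|\nabla y|\geq\frac12$. Therefore $\Lambda^2\geq C^{-1}d^{-n-2}$.
\end{proof}

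For $j\in\{k,l\}$, let $F_j(\epsilon,t)=\omega^{-1}\int_{\Sigma_t}f^{a_j}E_j$, computed in the metric $g_\epsilon$. Denoting Euclidean quantities by a hat, the conformal change formula gives
\begin{align}\label{F}
F_j(\epsilon,t)=\frac1\omega\int_{\Sigma_t}f^{a_j}U^{\frac{2(n-j)}{n-1}}E_j\Big(\hat\kappa_1+\eta,\dots,\hat\kappa_n+\eta\Big)d\hat\mu,\qquad\eta=\frac{2\epsilon}{n-1}\frac{\partial_{\hat\nu}G}{U}.
\end{align}
For fixed $p$, this is a smooth function near $(0,0)$, and $F_j(0,0)=1$.

\begin{lemm}\label{derivatives}
At $(\epsilon,t)=(0,0)$, the derivative $\partial_tF_j$ vanishes, $\partial_\epsilon F_j$ does not depend on $p$, and
\begin{align*}
\partial_\epsilon^2F_j=O(Q^2),\qquad\partial_t^2F_j=O(\Lambda^2+Q^2),\qquad
\partial_t\partial_\epsilon F_j=\frac{2j(j-1)}{n(n-1)}\Lambda^2+O(Q^2+Q\Lambda).
\end{align*}
\end{lemm}

\begin{proof}
Note that $\mathbf M[\psi^2]\leq Q^2$. To first order in $t$, we have on $\Sigma_t$
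\begin{align}\label{first}
\hat\nu=x-t\nabla\psi,\qquad d\hat\mu=(1+nt\psi)\,d\mu_{\mathbb{S}^n},\qquad\hat E_i=1-it\Big(\psi+\frac1n\Delta\psi\Big).
\end{align}
The Euclidean first variation formula \cite{R} gives
\begin{align*}
\partial_tF_j(0,t)=(n-j)\,\mathbf M\big[\hat E_{j+1}\psi(1+t\psi)^n\big],
\end{align*}
which is understood as $0$ if $j=n$. Hence $\partial_tF_j(0,0)=0$, and
\begin{align*}
\partial_t^2F_j(0,0)=(n-j)\,\mathbf M\Big[\frac{j+1}n|\nabla\psi|^2+(n-j-1)\psi^2\Big]=O(\Lambda^2+Q^2).
\end{align*}

At $t=0$, the integrand of (\ref{F}) is a fixed smooth function of $\epsilon G$ and $\epsilon G_\rho$. So $\partial_\epsilon^2F_j(0,0)=O(Q^2)$.

Next, with $b_j=\frac{2(n-j)}{n-1}-2a_j$,
\begin{align}\label{eps}
\partial_\epsilon F_j(0,t)=\frac1\omega\int_{\Sigma_t}\Big(b_jG\hat E_j+\frac{2j}{n-1}\,\partial_{\hat\nu}G\,\hat E_{j-1}\Big)d\hat\mu,
\end{align}
where the last term is absent if $j=0$. By (\ref{mean}), this equals $b_j-2j$ at $t=0$. Differentiating (\ref{eps}) in $t$ and using (\ref{first}), we get
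\begin{align*}
\partial_t\partial_\epsilon F_j(0,0)={}&b_j\,\mathbf M\Big[\psi G_\rho+(n-j)\psi G-\frac jnG\Delta\psi\Big]\\
&+\frac{2j}{n-1}\,\mathbf M\Big[\psi G_{\rho\rho}-\langle\nabla\psi,\nabla G\rangle+(n-j+1)\psi G_\rho-\frac{j-1}nG_\rho\Delta\psi\Big].
\end{align*}
Since $G$ is harmonic, $G_{\rho\rho}=-nG_\rho-\Delta G$ on $\mathbb{S}^n$. After integration by parts, all terms except the last are therefore $O(Q^2+Q\Lambda)$. For the last one, $-\mathbf M[G_\rho\Delta\psi]=\Lambda^2$ by the choice of $\psi$.
\end{proof}

The factor $j(j-1)$ in the mixed derivative is what separates $k=1$ from $k\geq2$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $Z_j(\epsilon,R)$ be the value of $\omega^{-1}\int f^{a_j}E_j$ on the slice $\{|x-p|=R\}$. It is smooth near $(0,1)$, independent of $p$, and $Z_j(0,R)=R^{n-j}$. Since $l<n$, the implicit function theorem gives a smooth function $\Xi$ near $(0,1)$, independent of $p$, with
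\begin{align*}
Z_k=\Xi(\epsilon,Z_l),\qquad\Xi(0,u)=u^\gamma,\qquad\gamma=\frac{n-k}{n-l}\in[0,1).
\end{align*}
Consider the deficit
\begin{align*}
\mathcal D(\epsilon,t)=F_k(\epsilon,t)-\Xi\big(\epsilon,F_l(\epsilon,t)\big).
\end{align*}
For small $\epsilon>0$ and small $t$, (\ref{failure}) holds for $\Sigma_t$ and a suitable slice if $\mathcal D(\epsilon,t)<0$.

At $(0,0)$ we have $\mathcal D=\partial_t\mathcal D=0$. By Lemma \ref{derivatives}, $\partial_\epsilon\mathcal D(0,0)$ is independent of $p$. If $p=0$, the unit sphere is a slice and $\mathcal D(\epsilon,0)\equiv0$. Hence $\partial_\epsilon\mathcal D(0,0)=0$ for all $p$. Since $\partial_tF_l(0,0)=0$, the chain rule gives, at $(0,0)$,
\begin{align*}
\partial_t^2\mathcal D&=\partial_t^2F_k-\gamma\,\partial_t^2F_l,\\
\partial_t\partial_\epsilon\mathcal D&=\partial_t\partial_\epsilon F_k-\gamma\,\partial_t\partial_\epsilon F_l,\\
\partial_\epsilon^2\mathcal D&=\partial_\epsilon^2F_k-\gamma\,\partial_\epsilon^2F_l+O(1).
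\end{align*}
Put
\begin{align*}
\gamma_0=\frac{2\big(k(k-1)-\gamma\,l(l-1)\big)}{n(n-1)},
\end{align*}
which is positive because $k\geq2$, $l<k$ and $\gamma<1$. By Lemmas \ref{scale} and \ref{derivatives}, for $0<\lambda\leq1$ and small $d$,
\begin{align*}
\frac{d^2}{d\epsilon^2}\Big|_{\epsilon=0}\mathcal D(\epsilon,-\lambda\epsilon)\leq\Lambda^2\big(Cd-2\gamma_0\lambda+C\lambda^2\big).
\end{align*}
We first fix $\lambda$ small, and then fix $p$ with $d$ small, so that the right hand side is negative. Then $\mathcal D(\epsilon,-\lambda\epsilon)<0$ for all sufficiently small $\epsilon>0$.

As $\epsilon\to0$, the hypersurface $\Sigma=\Sigma_{-\lambda\epsilon}$ converges smoothly to $\mathbb{S}^n$, and $g_\epsilon$ converges smoothly to the Euclidean metric near $\mathbb{S}^n$. So for small $\epsilon$, $\Sigma$ is strictly convex for $g_\epsilon$, is star-shaped with respect to $p$, and encloses the horizon. Fix such an $\epsilon$. This proves the statement for the Schwarzschild manifold with $m=4\epsilon$, and by scaling for every $m>0$.

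To pass to the anti-de Sitter-Schwarzschild manifold, we write $\Sigma$ as a graph in the coordinate $s$, and consider
\begin{align*}
\bar g_L=\frac{ds^2}{f_L^2}+s^2g_{\mathbb{S}^n},\qquad f_L^2=1+L^{-2}s^2-4\epsilon s^{1-n}.
\end{align*}
As $L\to\infty$, $\bar g_L$ and $f_L$ converge smoothly to the Schwarzschild metric and its potential, near $\Sigma$ and near the comparison slice. Since $\partial_RZ_l\neq0$, we can adjust the slice so as to keep the equality in (\ref{failure}). The strict inequality in (\ref{failure}) persists for large $L$, and so does a positive lower bound for the principal curvatures of $\Sigma$.

In the coordinate $s/L$, the metric $L^{-2}\bar g_L$ is (\ref{metric}) with $m=4\epsilon L^{1-n}$, and its potential is $f_L$. The relations (\ref{failure}) are invariant under this scaling, while the principal curvatures are multiplied by $L$, and so exceed $1$ for large $L$. As $L$ ranges over all large numbers, $m$ ranges over all small positive numbers. This completes the proof.
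\end{proof}

\end{document}
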